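\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newcommand{\thisname}{}
\newtheorem*{generic}{\thisname}
\newenvironment{restated}[1]{\renewcommand{\thisname}{#1}\begin{generic}}{\end{generic}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\AR}{\mathcal{AR}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title{Hyperfiniteness on Ramsey Co-null Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E15, Secondary 05D10, 03D28}

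\begin{abstract}
Bursics and Vidny\'anszky proved that every countable Borel equivalence relation (CBER) on a topological Ramsey space is hyperfinite on a Ramsey positive set. They asked whether, on $[\N]^\N$, the set can be taken Borel and Ramsey co-null. We show that Turing equivalence is a counterexample. More generally, every topological Ramsey space either has a countable co-null subset or carries a CBER that is universal on every co-null Borel set. In the positive direction, the orbit equivalence relation of any countable group of permutations of $\N$ is hyperfinite on a co-null Borel set.
\end{abstract}

\maketitle

\section{Introduction}

An equivalence relation on a standard Borel space is a \emph{countable Borel equivalence relation (CBER)} if it is a Borel set of pairs and its classes are countable. We write $E\le_B F$, and say that $E$ \emph{reduces} to $F$, if some Borel map $\phi$ satisfies
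\[xEx'\iff \phi(x)F\phi(x').\]
Near the bottom of this order lie the \emph{hyperfinite} CBERs, the increasing unions of sequences of Borel equivalence relations with finite classes. At the top lie the \emph{universal} ones, to which every CBER reduces.

The complexity of a CBER can be concentrated on a small set. By Sullivan--Weiss--Wright \cite{SWW} and Hjorth--Kechris \cite{HK}, a CBER on a Polish space becomes hyperfinite once a suitable meager set is removed. On the Ellentuck space $[\N]^\N$, results of Soare \cite{Soare} and Mathias \cite{Mathias} (see \cite{KSZ}) give hyperfiniteness on some set $[A]^\N$. On the Carlson--Simpson space, Panagiotopoulos--Wang \cite{PW} showed that one can even reach equality. Recently Weltsch \cite{Weltsch} proved that equivalence of Mathias generics over a countable model is hyperfinite. For arbitrary topological Ramsey spaces, Bursics and Vidny\'anszky obtained the following.

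\begin{theorem}[{\cite[Theorem 1.2]{BV}}]\label{t:BV}
Every CBER on a topological Ramsey space is hyperfinite on a set of the form $[A]$.
\end{theorem}

The set $[A]$ is only Ramsey positive. The full analogue of the Baire category theorem above would give a Borel set that is \emph{Ramsey co-null}, that is, comeager in the Ellentuck topology. Whether such a set always exists in $[\N]^\N$ is \cite[Problem 5.1]{BV}. We show that it does not.

\begin{theorem}\label{t:turing}
Turing equivalence is not hyperfinite on any Ramsey co-null Borel subset of $[\N]^\N$.
\end{theorem}

Problem 5.2 of \cite{BV} asks whether the separated covers used to prove Theorem \ref{t:BV} can always be chosen to cover a co-null set. A CBER is hyperfinite on the Borel set produced by such a cover \cite[Theorem 1.4]{BV}, so this answer is negative as well.

Theorem \ref{t:turing} is a short consequence of Martin's cone theorem. Our main result decides the question for every topological Ramsey space, and it is not tied to a particular equivalence relation.

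\begin{theorem}\label{t:main}
For every topological Ramsey space $\R$, exactly one of the following holds.
\begin{enumerate}
\item $\R$ has a countable Ramsey co-null subset.
\item There is a Borel isomorphism $\Phi:2^\N\times2^\N\to\R$ such that every Ramsey co-null Borel set contains $\Phi(P\times 2^\N)$ for some nonempty perfect set $P\subseteq 2^\N$.
\end{enumerate}
\end{theorem}

In case (1), every CBER is trivially hyperfinite on a co-null Borel set. Case (2) holds whenever all nonempty Ellentuck open sets are uncountable, as they are in the Ellentuck, Milliken and Carlson--Simpson spaces. In this case, removing a null Borel set need not simplify an equivalence relation at all. Let $\Delta$ denote equality on $2^\N$.

\begin{corollary}\label{c:main}
Let $\R$ be a topological Ramsey space with no countable co-null subset, and let $F$ be a Borel equivalence relation on an uncountable standard Borel space. There is an equivalence relation $E$ on $\R$, Borel isomorphic to $\Delta\times F$, such that every co-null Borel set has an $E$-invariant Borel subset $Y$ with $E\res Y$ Borel isomorphic to $E$.

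In particular, some CBER on $\R$ is universal on every co-null Borel set, and the orbit relation of some free Borel action of the free group $\F_2$ on $\R$ is hyperfinite on none of them.
\end{corollary}

Turing equivalence cannot serve as the universal example: according to a recent preprint of Steifer \cite{Steifer}, it is not universal.

On the other hand, Theorem \ref{t:BV} does improve to a co-null statement for the CBERs that come from symmetries of the Ellentuck space.

\begin{theorem}\label{t:perm}
Let $\Gamma$ be a countable group of permutations of $\N$. The orbit equivalence relation of $\Gamma$ on $[\N]^\N$ is hyperfinite on a $\Gamma$-invariant Ramsey co-null Borel set.
\end{theorem}

There is no assumption on $\Gamma$ or on its action. For instance, recursive isomorphism is hyperfinite on a co-null Borel set, in contrast with Turing equivalence. The proof combines Ramsey's theorem with the Lov\'asz Local Lemma.

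\subsection*{Roadmap}
Section \ref{s:prel} fixes notation and lists the results we quote. Section \ref{s:ell} treats $[\N]^\N$ and proves Theorems \ref{t:turing} and \ref{t:perm}. Section \ref{s:general}, which is independent of Section \ref{s:ell}, proves Theorem \ref{t:main} and Corollary \ref{c:main}. Section \ref{s:problems} describes what remains open.

\section{Preliminaries}\label{s:prel}

\subsection{Equivalence relations}
The following facts can be found in \cite{DJK}. Hyperfiniteness passes to Borel subequivalence relations, and it passes downwards along Borel reductions between CBERs. The orbit relation of the shift action of $\F_2$ on $2^{\F_2}$ is universal, and its restriction to the free part is not hyperfinite. If $E$ is a CBER and $D$ is Borel, then the saturation $[D]_E$ is Borel and $E\res[D]_E\le_B E\res D$.

We also use Borel determinacy \cite{Martin75}, the Borel isomorphism theorem, and the Lusin--Souslin theorem that a Borel injection has Borel range and Borel inverse (see \cite{Kechris}).

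\subsection{Topological Ramsey spaces}
A \emph{topological Ramsey space} is a triple $(\R,\le,r)$ that satisfies axioms A.1--A.4 of \cite[Chapter 5]{Tod} and is closed in $\AR^\N$. Here $\AR$ is the set of finite approximations, and $A\in\R$ is identified with $(r_n(A))_{n\in\N}$. As in \cite{BV}, we take $\AR$ to be countable, so that $\R$ is Polish. The word ``Borel'' refers to this topology.

The approximation $a=r_n(A)$ determines its length $|a|=n$ and all $r_m(A)$ with $m<n$. We write $a\sqsubseteq b$ and $a\sqsubseteq A$ if $a$ is an initial approximation of $b$, respectively of $A$. Put
\[[a,B]=\{A\le B:a\sqsubseteq A\},\qquad [n,B]=[r_n(B),B],\qquad [B]=[0,B].\]
Let $\depth_B(a)$ be the least $n$ with $a\le_{\mathrm{fin}}r_n(B)$, or $\infty$ if there is none. The nonempty sets $[a,B]$ are called \emph{basic}. We need only the following properties.

\begin{itemize}
\item[(R1)] Each approximation has finitely many $\le_{\mathrm{fin}}$-predecessors, and $A\le B$ if and only if every $r_k(A)$ has finite depth in $B$. Hence $\le$ is Borel, basic sets are closed, and $\depth_B(r_k(A))\to\infty$ as $k\to\infty$.
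\item[(R2)] $[a,B]\ne\emptyset$ if and only if $\depth_B(a)<\infty$.
\item[(R3)] If $A\le B$ and $[a,A]\neq\emptyset$, there is $B'\in[\depth_B(a),B]$ with $\emptyset\ne[a,B']\subseteq[a,A]$.
\item[(R4)] If $A_{n+1}\in[n,A_n]$ for all $n$, there is a unique $A$, the \emph{limit} of the sequence, with $A\in[n,A_n]$ for all $n$.
\item[(R5)] For every Borel set $S$ and basic set $[a,A]$, there is $B\in[a,A]$ such that $[a,B]$ is contained in $S$ or disjoint from $S$.
\end{itemize}
The first three come from A.2 and A.3, the fourth from closedness and (R1), and the last from the abstract Ellentuck theorem.

A set $N$ is \emph{Ramsey null} if for every basic set $[a,A]$ there is $B\in[a,A]$ with $[a,B]\cap N=\emptyset$. The null sets form a $\sigma$-ideal, and their complements are called \emph{co-null}. By (R5), a Borel set is co-null if and only if it meets every basic set.

\subsection{The Ellentuck space}
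In $[\N]^\N$ we write the basic sets in the classical form
\[[a,A]=\{C\in[\N]^\N:a\subseteq C\subseteq a\cup A\},\]
where $a$ is finite and lies below the infinite set $A$. A set $N$ is null exactly when, for every finite $a$ and infinite $A$, there is an infinite $B\subseteq A$ such that $a\cup C\notin N$ for all $C\in[B]^\N$. This description does not mention the order of $\N$. So permutations of $\N$ map null sets to null sets.

\section{The case of $[\N]^\N$}\label{s:ell}

\subsection{Turing equivalence}
Martin's cone theorem \cite{Martin68,Martin75} states that if a Borel subset of $2^\N$ is invariant under Turing equivalence $\equiv_T$, then the set or its complement contains a cone $\{x:x\ge_T z\}$. That $\equiv_T$ is not hyperfinite is due to Slaman and Steel \cite{SS}. We include the standard argument for this on a cone.

\begin{restated}{Theorem \ref{t:turing}}
Turing equivalence is not hyperfinite on any Ramsey co-null Borel subset of $[\N]^\N$.
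\end{restated}

\begin{proof}
Identify $\N$ computably with $2^{<\N}$, and for $z\in2^\N$ let $A_z$ be the set of initial segments of $z$. Every infinite subset of $A_z$ computes $z$. A co-null Borel set $D$ meets each $[A_z]^\N$, so it meets every cone. By the cone theorem, its Turing saturation contains the cone above some $z$.

Suppose that $\equiv_T$ is hyperfinite on $D$. Then it is hyperfinite on this cone. Identify $\F_2$ computably with $\N$. The map $x\mapsto z\oplus x$ is a Borel injection of $2^{\F_2}$ into the cone, and it sends each shift orbit into a single Turing degree. So the shift relation is contained in a hyperfinite relation, a contradiction.
\end{proof}

\subsection{Groups of permutations}
The idea behind Theorem \ref{t:perm} is as follows. By Ramsey's theorem, for co-null many $C$, each translate $\gamma C$ is eventually homogeneous for a given coloring. We build colorings for which the translates along a long path cannot all be homogeneous from the same index on. This cuts the orbits into finite pieces.

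The colorings come from the Local Lemma, applied in the same manner as for nonrepetitive colorings \cite{AGHR} and aperiodic subshifts \cite{ABT}.

\begin{lemma}\label{l:lll}
Let $t\ge1$ be an integer and $K=(16t)^2$. Color the points of a countable set independently and uniformly with $K$ colors. Consider a family of events, each of which is assigned a \emph{length} $\ell\geq 1$. Suppose that, for every $\ell$,
\begin{itemize}
\item each event of length $\ell$ is determined by the colors of a specified set of at most $\ell$ points, and has probability at most $K^{-\ell/2}$;
\item each point lies in the specified sets of at most $\ell t^\ell$ events of length $\ell$.
\end{itemize}
Then some coloring avoids all the events.
\end{lemma}

\begin{proof}
Give an event $e$ of length $\ell$ the weight $x(e)=(8t)^{-\ell}$. The events involving a given point have total weight at most $\sum_\ell \ell 8^{-\ell}<1/2$, so the product of $1-x(e')$ over them is at least $1/2$. Hence, with $e'$ ranging over the events that share a point with $e$,
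\[x(e)\prod_{e'}(1-x(e'))\ge(8t)^{-\ell}2^{-\ell}=K^{-\ell/2}\geq \Pr(e).\]
This is the hypothesis of the general Local Lemma \cite[Lemma 5.1.1]{AS}, so every finite subfamily can be avoided. Compactness finishes the proof.
\end{proof}

Let $S$ be a finite symmetric set of permutations of $\N$ containing the identity. An \emph{$S$-path of length $\ell$} is a sequence $(\gamma_i)_{i<\ell}$ of permutations such that $\gamma_0$ is the identity and $\gamma_{i+1}\in S\gamma_i$. There are at most $|S|^\ell$ of these, and their terms lie in $S^{\ell-1}$.

\begin{lemma}\label{l:colorings}
There are finite colorings $c$ of $\N$ and $d$ of $\N^2$ with the following properties.
\begin{enumerate}
\item Let $u\in\N$, let $\ell=u+1$, and let $v$ be sufficiently large in terms of $u$. If $(\gamma_i)_{i<\ell}$ is an $S$-path and $\gamma_iv$ takes at least $\ell/2$ values, then $c(\gamma_iu)\ne c(\gamma_iv)$ for some $i$.
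\item Let $u,v\in\N$ and let $(\gamma_i)_{i<\ell}$ be an $S$-path of any length. If the pairs $(\gamma_iu,\gamma_iv)$ are distinct and $\gamma_iv$ takes fewer than $\ell/2$ values, then there are $i,i'$ with $\gamma_iv=\gamma_{i'}v$ and $d(\gamma_iu,\gamma_iv)\ne d(\gamma_{i'}u,\gamma_{i'}v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma \ref{l:lll} with $t=|S|$.

For (2), color $\N^2$ at random. For each pair $(u,v)$ and each path as in (2), take the event that the conclusion fails, and give it length $\ell$. If $\gamma_iv$ takes $m<\ell/2$ values, this event has probability $K^{m-\ell}\le K^{-\ell/2}$. The path, the index $i$ and the point $(\gamma_iu,\gamma_iv)$ together determine $(u,v)$. So each point is involved in at most $\ell t^\ell$ events of length $\ell$, and Lemma \ref{l:lll} gives $d$.

For (1), define finite sets by $V_0=V_1=\emptyset$ and $V_{j+1}=\{0,\dots,j\}\cup S^jV_j$ for $j\ge1$. Put $R_j=V_{j+2}\setminus V_j$. For each $\varepsilon\in\{0,1\}$, the sets $R_j$ with $j\equiv\varepsilon\pmod 2$ partition $\N$. We define $c^\varepsilon:\N\to K$ on these sets recursively.

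Suppose that $c^\varepsilon$ is defined on $V_j$, and color $R_j$ at random. Consider each $u$ with $S^uu\subseteq V_j$, each $v$ with $S^uv\subseteq R_j$, and each $S$-path of length $\ell=u+1$ along which $\gamma_iv$ takes at least $\ell/2$ values. To these data assign the event
\[c^\varepsilon(\gamma_iv)=c^\varepsilon(\gamma_iu)\quad\text{for all }i<\ell,\]
of length $\ell$. The colors on the right are already fixed, so the probability is at most $K^{-\ell/2}$. Since $\ell$ determines $u$, each point of $R_j$ is involved in at most $\ell t^\ell$ events of length $\ell$. Extend $c^\varepsilon$ to $R_j$ so that none of these events occurs.

Let $c=(c^0,c^1)$. Given $u$ and $v$, let $j$ be largest with $S^uv\cap V_j=\emptyset$. For fixed $u$ we have $j\to\infty$ as $v\to\infty$, because each set $S^uV_k$ is finite. So for large $v$ we have $S^uu\subseteq V_j$ and $j\ge 2u$. As $S^uv$ meets $V_{j+1}$, it is contained in $S^{2u}V_{j+1}\subseteq V_{j+2}$. Thus $S^uv\subseteq R_j$, and the coordinate $c^\varepsilon$ with $\varepsilon\equiv j\pmod 2$ witnesses (1).
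\end{proof}

\begin{restated}{Theorem \ref{t:perm}}
Let $\Gamma$ be a countable group of permutations of $\N$. The orbit equivalence relation of $\Gamma$ on $[\N]^\N$ is hyperfinite on a $\Gamma$-invariant Ramsey co-null Borel set.
\end{restated}

\begin{proof}
Write $\Gamma$ as an increasing union of finite symmetric sets $S_n$ containing the identity. Let $c_n,d_n$ be the colorings that Lemma \ref{l:colorings} gives for $S_n$. We denote the elements of $C\in[\N]^\N$ by $C_0<C_1<\cdots$. Call $C$ \emph{$n$-good} if $c_n(C_j)$ is the same for all $j\ge n$, and $d_n(C_j,C_k)$ is the same for all $k>j\ge n$. Let $D_0$ be the Borel set of all $C$ such that
\begin{itemize}
\item[(a)] $C$ is $n$-good for all large $n$;
\item[(b)] for each $\gamma\in\Gamma$, we have $(\gamma C)_j=\gamma(C_j)$ for all large $j$;
\item[(c)] each $\gamma\in\Gamma$ fixes either finitely many or all but finitely many elements of $C$.
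\end{itemize}

\begin{claim}
$D_0$ is co-null.
\end{claim}
\begin{proof}
Fix a basic set $[a,A]$. By Ramsey's theorem, choose infinite sets $A\supseteq A^0\supseteq A^1\supseteq\cdots$ such that $c_n$ is constant on $A^n$, $d_n$ is constant on the increasing pairs from $A^n$, and each $\gamma\in S_n$ fixes all or none of the points of $A^n$. Choose $b_0<b_1<\cdots$ with $b_k\in A^{k+|a|}$ and with $\gamma(b_{k+1})>\gamma(w)$ for all $\gamma\in S_k$ and $w\le b_k$.

Let $C\in[a,\{b_k:k\in\N\}]$. Then $C_j\in A^n$ whenever $j\ge n\ge|a|$, which gives (a) and (c). For each $\gamma$ and all large $j$, the number $\gamma(C_j)$ exceeds $\gamma(C_i)$ for every $i<j$. This gives (b).
\end{proof}

It follows that $D=\bigcap_{\gamma\in\Gamma}\gamma D_0$ is an invariant co-null Borel set. Define a locally finite Borel graph $H_n$ on $D$ as follows. Join $C$ and $C'$ if both are $n$-good and, for some $s\in S_n$, we have $C'=sC$ and $C'_j=s(C_j)$ for all $j\ge n$.

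\begin{claim}
Every connected component of $H_n$ is finite.
\end{claim}
\begin{proof}
Let $Z$ be a component with more than one element, so that all its members are $n$-good. The \emph{germ} $\overline C$ of a set $C$ is the class of the sequence $(C_j)_{j\in\N}$ modulo eventual equality. The \emph{state} of $C$ is the pair $(C_n,\overline C)$. The group acts coordinatewise on germs of sequences, and hence on such pairs. Along an edge of $H_n$, the state is moved by an element of $S_n$.

We first show that the members of $Z$ have only finitely many states. Suppose not. Fix $C\in Z$, and put $u=C_n$ and $\ell=u+1$. The states of members of $Z$ form an infinite connected set in a locally finite Schreier graph. So there is an $S_n$-path $(\gamma_i)_{i<\ell}$ such that the pairs $(\gamma_iu,\gamma_i\overline C)$ are distinct and each is the state of a member of $Z$.

Take $j$ large, and put $v=C_j$ and $v'=C_{j+1}$. The members of $Z$ are $n$-good, so for all $i<\ell$,
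\begin{equation}\label{e:match}
c_n(\gamma_iu)=c_n(\gamma_iv)\qquad\text{and}\qquad d_n(\gamma_iu,\gamma_iv)=d_n(\gamma_iv,\gamma_iv').
\end{equation}
By (c), applied to the permutations $\gamma_{i'}^{-1}\gamma_i$, we also have
\[\gamma_iv=\gamma_{i'}v\iff\gamma_i\overline C=\gamma_{i'}\overline C\iff\gamma_iv'=\gamma_{i'}v'.\]
Therefore the pairs $(\gamma_iu,\gamma_iv)$ are distinct, and by \eqref{e:match} the color $d_n(\gamma_iu,\gamma_iv)$ depends only on $\gamma_iv$. By Lemma \ref{l:colorings}(2), $\gamma_iv$ takes at least $\ell/2$ values. Now the first equality in \eqref{e:match} contradicts Lemma \ref{l:colorings}(1).

So there are $C^1,\dots,C^m\in Z$ representing all the germs of members of $Z$. Choose $J\ge n$ such that, whenever $s\in S_n$ maps the germ of $C^p$ to the germ of $C^q$, we have $s(C^p_j)=C^q_j$ for all $j\ge J$. By induction on the distance from $C^1$ in $H_n$, every $C'\in Z$ satisfies $C'_j=C^p_j$ for some $p$ and all $j\ge J$. The remaining elements of $C'$ lie below $C^p_J$. This leaves finitely many possibilities for $C'$.
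\end{proof}

Let $E_n$ be the connectedness relation of $H_n$. It is a Borel equivalence relation with finite classes, contained in the orbit relation. If $C\in D$ and $\gamma\in\Gamma$, then (a) and (b) show that $C\mathrel{E_n}\gamma C$ for all large $n$. Hence the relations $\bigcap_{k\ge n}E_k$ increase with $n$, have finite classes, and exhaust the orbit relation on $D$.
\end{proof}

\section{General topological Ramsey spaces}\label{s:general}

The proof of Theorem \ref{t:turing} used only that $D$ meets each of the disjoint sets $[A_z]^\N$. We first find out what can be deduced from such a hypothesis in general. Then we look for such a family of sets in an arbitrary topological Ramsey space.

\subsection{Sets meeting every fiber}
The game below is a variant of the one in Martin's proof that cofinal Borel sets contain pointed perfect trees (see \cite{MSS}). We replace Turing reductions by a single Borel decoding map, so that one partition of the space works for all Borel sets at once.

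\begin{proposition}\label{p:game}
Let $X$ be a standard Borel space and $\pi:X\to2^\N$ a Borel surjection. There is a Borel isomorphism $\Phi:2^\N\times2^\N\to X$ such that every Borel set $D\subseteq X$ with $\pi(D)=2^\N$ contains $\Phi(P\times2^\N)$ for some nonempty perfect set $P$.
\end{proposition}

\begin{proof}
We may assume that $X=2^\N$. Consider games in which, in round $n$, Player I plays a bit $y(n)$ and then Player II plays a bit $x(n)$. For $p\in2^\N$, let $s_p:2^{<\N}\to2$ be the function listed by the even coordinates of $p$, under a fixed enumeration of $2^{<\N}$. It defines a strategy for each player:
\[\sigma_p(x)(n)=s_p(x\res n),\qquad \tau_p(y)(n)=s_p(y\res(n+1)).\]
Every strategy of I has the form $\sigma_p$. Every strategy of II equals $\tau_p$ for all $p$ in some nonempty perfect set, since the odd coordinates of $p$ are free. Define a Borel map $\delta:X\to2^\N$ by
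\[\delta(x)=\sigma_{\pi(x)}(x).\]

\begin{claim}\label{cl:section}
If $D$ is Borel and $\pi(D)=2^\N$, then there is a nonempty perfect set $P$ such that $\tau_p(y)\in D$ and $\delta(\tau_p(y))=y$ for all $p\in P$ and $y\in2^\N$.
\end{claim}
\begin{proof}
Let II win if $x\in D$ and $\delta(x)=y$. This is a Borel game. Against a strategy $\sigma_p$ of I, Player II can play some $x\in D$ with $\pi(x)=p$. Then $y=\sigma_p(x)=\delta(x)$, so II wins. Thus I has no winning strategy, and by Borel determinacy II has one. Let $P$ be a nonempty perfect set of codes for it.
\end{proof}

Taking $D=X$, we see that $\delta$ is onto. Fix a continuous injection $\langle\cdot,\cdot\rangle:2^\N\times2^\N\to2^\N$ whose range has uncountable complement, and put
\[\Psi(p,q)=\tau_p(\langle p,q\rangle),\qquad W=\{(p,q):\delta(\Psi(p,q))=\langle p,q\rangle\}.\]
The map $\Psi$ is continuous, the set $W$ is Borel, and $\Psi$ is injective on $W$. Hence $\Psi\res W$ is a Borel isomorphism onto the Borel set $\Psi(W)$.

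The complement of $W$ is uncountable: if $s_p$ is constant, then so is $\Psi(p,\cdot)$, and at most one $q$ has $(p,q)\in W$. The complement of $\Psi(W)$ is also uncountable, because $\delta$ is onto and maps $\Psi(W)$ into the range of $\langle\cdot,\cdot\rangle$. So $\Psi\res W$ extends to a Borel isomorphism $\Phi:2^\N\times2^\N\to X$.

Given $D$, take $P$ as in Claim \ref{cl:section}. Then $P\times2^\N\subseteq W$, and $\Phi(P\times2^\N)=\Psi(P\times2^\N)\subseteq D$.
\end{proof}

\subsection{Disjoint basic sets}
Fix a topological Ramsey space $\R$. Call $C\in\R$ an \emph{atom} if $\{C\}$ is a basic set, or equivalently, if $[n,C]=\{C\}$ for some $n$. By (R1) and (R2), this equality says that every $b\sqsupseteq r_n(C)$ of finite depth in $C$ satisfies $b\sqsubseteq C$. So the set of atoms is Borel.

\begin{lemma}\label{l:split}
If the basic set $[b,B]$ contains no atom, then there are $B_0,B_1\in[b,B]$ with $[b,B_0]\cap[b,B_1]=\emptyset$.
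\end{lemma}

\begin{proof}
Suppose not. Let $\U$ be the family of Borel sets that contain $[b,B']$ for some $B'\in[b,B]$. By (R5) and our assumption, $\U$ contains exactly one set from each complementary pair of Borel sets.

Let $S,T\in\U$, and let $B'$ witness $S\in\U$. By (R5), there is $B''\in[b,B']$ such that $[b,B'']$ is contained in $T$ or disjoint from $T$. The second case would put the complement of $T$ in $\U$. So $S\cap T\in\U$, and $\U$ is an ultrafilter of Borel sets.

For $k\ge|b|$, consider the ultrafilter $\U_k=\{O\subseteq\AR:r_k^{-1}(O)\in\U\}$ on the countable set $\AR$. By (R1) and (R2), we have $O\in\U_k$ if and only if, for some $B'\in[b,B]$, the set $O$ contains every $e\sqsupseteq b$ with $|e|=k$ and $\depth_{B'}(e)<\infty$. So $\U_k$ is analytic. A nonprincipal ultrafilter does not have the Baire property, hence $\U_k$ is generated by a single approximation $e_k$. Since $\U$ is a filter, $b=e_{|b|}\sqsubseteq e_{|b|+1}\sqsubseteq\cdots$. As $\R$ is closed, these are approximations of some $C\in\R$.

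For every $B'\in[b,B]$, the set $[b,B']$ belongs to $\U$, so it meets each $r_k^{-1}(\{e_k\})$. Being closed, it contains $C$. Thus $\R\setminus\{C\}\notin\U$, and so $\{C\}\in\U$. This means that $C$ is an atom in $[b,B]$, a contradiction.
\end{proof}

\begin{lemma}\label{l:perfect}
If the basic set $[a,A]$ contains no atom, then there is a continuous map $z\mapsto A_z$ from $2^\N$ to $[a,A]$ such that the basic sets $[a,A_z]$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Replacing $A$ by an element of $[a,A]$, we may assume that $a\sqsubseteq A$. We construct $A_\rho$ for $\rho\in2^{<\N}$. Put $A_\rho=A$ when $|\rho|\le|a|$. For $n\ge|a|$ we require:
\begin{itemize}
\item[(i)] $A_\rho\in[n,A_{\rho\res n}]$ for all $\rho\in2^{n+1}$;
\item[(ii)] if $\rho,\rho'\in2^{n+1}$ are distinct, $b\sqsupseteq a$, and $\depth_{A_\rho}(b)=n\le\depth_{A_{\rho'}}(b)$, then $[b,A_\rho]\cap[b,A_{\rho'}]=\emptyset$.
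\end{itemize}

To build level $n+1$, start with $A_\rho=A_{\rho\res n}$. We shall finitely many times replace some $A_\rho$ by an element of $[n,A_\rho]$. Such a replacement preserves $r_n(A_\rho)$, so it does not change which triples $(\rho,\rho',b)$ satisfy the hypothesis of (ii). By (R1) there are finitely many such triples, and we treat them in turn.

Suppose that for the current triple there is $C\in[b,A_\rho]\cap[b,A_{\rho'}]$. The set $[b,C]\subseteq[a,A]$ has no atom. By Lemma \ref{l:split}, there are $C',C''\in[b,C]$ with $[b,C']\cap[b,C'']=\emptyset$. The depth of $b$ is at least $n$ in both $A_\rho$ and $A_{\rho'}$. So (R3) lets us replace these by elements of $[n,A_\rho]$ and $[n,A_{\rho'}]$, respectively, in such a way that
\[[b,A_\rho]\subseteq[b,C']\qquad\text{and}\qquad[b,A_{\rho'}]\subseteq[b,C''].\]
Later replacements only shrink these sets. This completes the construction.

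Let $A_z$ be the limit of $(A_{z\res n})_{n\in\N}$, as in (R4). Then $A_z\in[a,A]$, and $r_n(A_z)$ depends only on $z\res n$, so the map is continuous.

Suppose that $z\ne z'$ and $C\in[a,A_z]\cap[a,A_{z'}]$. By (R1), we can choose $b$ with $a\sqsubseteq b\sqsubseteq C$ so long that the number
\[n=\min\{\depth_{A_z}(b),\depth_{A_{z'}}(b)\}\]
satisfies $n\ge|a|$ and $z\res n\ne z'\res n$. By symmetry, assume that the minimum is attained for $z$. Put $\rho=z\res(n+1)$ and $\rho'=z'\res(n+1)$. Since $r_n(A_\rho)=r_n(A_z)$ and $r_n(A_{\rho'})=r_n(A_{z'})$, the hypothesis of (ii) holds. But $C\in[b,A_\rho]\cap[b,A_{\rho'}]$, a contradiction.
\end{proof}

The next statement implies that the null ideal has property (M) in the sense of \cite{BRS}.

\begin{proposition}\label{p:M}
If $\R$ has no countable co-null subset, then there is a Borel map $\pi:\R\to2^\N$ every fiber of which contains a basic set.
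\end{proposition}

\begin{proof}
If there are uncountably many atoms, let $\pi$ map the set of atoms Borel isomorphically onto $2^\N$, and let it be constant elsewhere.

Otherwise the set of atoms is countable, so it is not co-null and misses some basic set $[a,A]$. Take $(A_z)$ from Lemma \ref{l:perfect}. The set $\{(C,z):C\in[a,A_z]\}$ is Borel, and its projection to $\R$ is injective. By the Lusin--Souslin theorem, it is the graph of a Borel function with Borel domain. Extend this function by a constant.
\end{proof}

\subsection{The dichotomy}
We can now put the pieces together.

\begin{restated}{Theorem \ref{t:main}}
For every topological Ramsey space $\R$, exactly one of the following holds.
\begin{enumerate}
\item $\R$ has a countable Ramsey co-null subset.
\item There is a Borel isomorphism $\Phi:2^\N\times2^\N\to\R$ such that every Ramsey co-null Borel set contains $\Phi(P\times 2^\N)$ for some nonempty perfect set $P\subseteq 2^\N$.
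\end{enumerate}
\end{restated}

\begin{proof}
A countable set is Borel and contains no set $\Phi(P\times2^\N)$, so the alternatives exclude each other. Suppose that (1) fails, and take $\pi$ from Proposition \ref{p:M}. A co-null set $D$ meets every basic set, so $\pi(D)=2^\N$. Now Proposition \ref{p:game} gives (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
We may assume that $F$ lives on $2^\N$. Take $\Phi$ from Theorem \ref{t:main} and define
\[\Phi(p,q)\mathrel{E}\Phi(p',q')\iff p=p'\text{ and }qFq'.\]
A co-null Borel set contains some $Y=\Phi(P\times2^\N)$ with $P$ nonempty and perfect. The set $Y$ is Borel and $E$-invariant. Since $P$ is Borel isomorphic to $2^\N$, the relation $E\res Y$ is Borel isomorphic to $E$. In particular $F\le_B E\res Y$. For the last two assertions, let $F$ be the shift relation on $2^{\F_2}$ and its restriction to the free part, respectively.
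\end{proof}

\begin{remark}
If $F$ is induced by an action of an amenable group, or is an increasing union of hyperfinite relations, then the same holds for $\Delta\times F$. So on any space in case (2), Weiss's question and the union problem (see \cite{DJK}) are equivalent to the versions that ask for hyperfiniteness only on a co-null Borel set.
\end{remark}

\section{Open problems}\label{s:problems}

The relations in Theorem \ref{t:perm} \emph{preserve the null ideal}: the saturation of a null set is null. Turing equivalence does not, since the null set $\{A_z:z\in2^\N\}$ from the proof of Theorem \ref{t:turing} meets every degree. We have not been able to decide whether this accounts for the difference between the two theorems.

\begin{problem}
Let $E$ be a CBER on $[\N]^\N$ that preserves the null ideal. Is $E$ hyperfinite on some co-null Borel set?
\end{problem}

The proof of Theorem \ref{t:perm} applies the Local Lemma on countable sets, where definability is not an issue. In the following test case, it would need Borel colorings of an uncountable space.

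\begin{problem}
Let $F$ be a CBER on $2^\N$. Is there a Borel set $D\subseteq2^\N\times[\N]^\N$, with all sections $D_x\subseteq[\N]^\N$ co-null, on which the product of $F$ with equality is hyperfinite?
\end{problem}

Finally, our counterexamples rest on the non-hyperfiniteness of the shift action of $\F_2$, which is proved with an invariant measure. They therefore do not provide the measure-free proof of non-hyperfiniteness that motivates \cite{BV}.

\end{document}
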